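# A short proof of the oracle inequality for Bayes structured linear models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao, van der Vaart and Zhou proved three oracle inequalities for the posterior in a structured linear model, allowing arbitrary misspecification and sub-Gaussian noise. We derive all three from one exponential moment bound, proved in about a page. The posterior density is bounded by a constant, so it is dominated by a small power of a likelihood ratio, whose expectation can be bounded at each parameter value separately. No nets, tests or high-probability events are needed. The proof also gives explicit constants and the optimal order for the required prior penalty.

## 1. The theorem

### Setting

We use the setting of Gao, van der Vaart and Zhou [1]. Let $\mathcal T$ be a finite set. Each $\tau\in\mathcal T$ has a finite set of structures $\mathcal Z_\tau$, a dimension $\ell_\tau\ge1$ and a complexity $\epsilon_\tau$. Each $Z\in\mathcal Z_\tau$ has a matrix $X_Z\in\mathbb R^{N\times\ell_\tau}$. Put
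$$\bar{\mathcal Z}_\tau=\{Z\in\mathcal Z_\tau:\det(X_Z^TX_Z)>0\}.$$
Indices with $\bar{\mathcal Z}_\tau=\varnothing$ contribute nothing to the posterior in [1], and we discard them.

Given $\lambda,D>0$, the prior is sampled in three stages.

1. Draw $\tau$ with probability proportional to $\dfrac{\Gamma(\ell_\tau)}{\Gamma(\ell_\tau/2)}e^{-D\epsilon_\tau}$.
2. Draw $Z$ uniformly from $\bar{\mathcal Z}_\tau$.
3. Set $\theta=X_ZQ$, where $Q\in\mathbb R^{\ell_\tau}$ has the elliptical Laplace density
$$\frac{\sqrt{\det(X_Z^TX_Z)}}2\Big(\frac\lambda{\sqrt\pi}\Big)^{\ell_\tau}\frac{\Gamma(\ell_\tau/2)}{\Gamma(\ell_\tau)}\,e^{-\lambda\|X_ZQ\|}.$$

The posterior $\Pi(\cdot\mid Y)$ is formed with the likelihood of $N(\theta,I_N)$. The actual data are $Y=\theta^*+W$, where $\theta^*\in\mathbb R^N$ is arbitrary. The assumptions of [1], in force throughout, are:

- **(A1)** $\epsilon_\tau\ge\ell_\tau+\log|\mathcal Z_\tau|$. In particular, $\epsilon_\tau\ge1$.
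- **(A2)** For some $\rho>0$, we have $\mathbb P(|\langle W,K\rangle|>t)\le e^{-\rho t^2/2}$ for all unit vectors $K$ and all $t>0$.
- **(A3)** $|\{\tau:t-1<\epsilon_\tau\le t\}|\le t$ for all integers $t\ge1$.

Fix any $\tau^*\in\mathcal T$, $Z^*\in\bar{\mathcal Z}_{\tau^*}$ and $Q^*\in\mathbb R^{\ell_{\tau^*}}$, and write
$$\theta_0=X_{Z^*}Q^*,\qquad \epsilon_0=\epsilon_{\tau^*},\qquad B=\|\theta_0-\theta^*\|^2,\qquad L=\|\theta-\theta^*\|^2 .$$

The symbol $\mathbb E$ denotes expectation over the data. Bold $\mathbf P$ and $\mathbf E$ refer to drawing $Y$ and then drawing $(\tau,Z,\theta)$ from the posterior, so $\mathbf P(\cdot)=\mathbb E\,\Pi(\cdot\mid Y)$. The posterior mean of $\theta$ is $\hat\theta$.

**Theorem GVZ** ([1, Theorem 4.1]). *Let $\delta\in(0,1)$ be sufficiently small, $\delta_1=\delta$ and $\delta_2=8\sqrt{14\delta/\rho}$. There is $D_0=D_0(\lambda,\delta,\rho)$ such that, for every $D>D_0$,*
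$$\mathbf P\big(\epsilon_\tau>(1+\delta_1)\epsilon_0+\delta_1B\big)\le e^{-C'(\epsilon_0+B)},\tag{1}$$
$$\mathbf P\big(L>(1+\delta_2)B+M\epsilon_0\big)\le e^{-C''(\epsilon_0+B)},\tag{2}$$
$$\mathbb E\|\hat\theta-\theta^*\|^2\le(1+\delta_2)B+M\epsilon_0+e^{-C'''(\epsilon_0+B)},\tag{3}$$
*where $M,C',C'',C'''>0$ depend only on $\lambda,\delta,\rho,D$.*

### Previous work

The only previous proof of this full statement that I know is in [1, Section 7 and Appendices B and D]. It introduces two families of events that control the noise uniformly over each model, and bounds their probabilities by a covering argument and union bounds. It also needs three series estimates, a lower bound on the posterior denominator and two different upper bounds on the numerator. It then proves (1), uses (1) to localize the proof of (2), and integrates a tail bound to obtain (3).

Later work treats related statements. Han [2] obtains oracle rates for general hierarchical priors using tests, local entropy and a prior mass condition. Belitser and Nurushev [3, 4] obtain oracle rates for data-dependent measures of empirical Bayes type. These oracle rates are stated up to a constant factor, whereas (2) and (3) have leading constant $1+\delta_2$. Zhang and Gao [5, Section 4.3] treat an empirical Bayes version of the Gaussian structured linear model within a prior mass and testing framework.

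### What is new

We prove a single inequality that controls loss and complexity together. For $0<\eta\le1/6$, define
$$a=\frac{\rho\eta}{4\rho+8},\qquad c=\max(1,|\log\lambda|),\qquad \kappa=\lambda^2+3+\frac12\log\frac1{a\eta},\qquad A=A(\eta)=c+\frac\kappa{2a}.$$
These constants depend only on $\lambda,\rho,\eta$. They satisfy $0<2a<1$, $A\ge1$ and $2aA\ge\kappa\ge\lambda^2+3$.

**Theorem 1.** *For every $D>0$ and $0<\eta\le 1/6$, the variable*
$$T=(1-2\eta)L-(1+\eta)B+2(D-A)\epsilon_\tau-2(D+A)\epsilon_0$$
*satisfies $\mathbf E\,e^{aT}\le1$.*

**Corollary 2.** *Let $\delta_1,\delta_2\in(0,1]$ be arbitrary.*

*(i) If $D\ge4A(1/6)/\delta_1$, then*
$$\mathbf P\big(\epsilon_\tau>(1+\delta_1)\epsilon_0+\delta_1B\big)\le e^{-3(\epsilon_0+B)}.$$

*(ii) If $D\ge2A(\delta_2/6)$, then for all $t\ge0$,*
$$\mathbf P\big(L>(1+\delta_2)B+6D\epsilon_0+t\big)\le e^{-\gamma(\epsilon_0+B+t)},\qquad \gamma=\frac{\rho\,\delta_2^2}{144(\rho+2)}.$$

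*(iii) Under the condition of (ii),*
$$\mathbb E\|\hat\theta-\theta^*\|^2\le\mathbf E L\le(1+\delta_2)B+6D\epsilon_0.$$

Corollary 2 contains Theorem GVZ. Take $\delta\le\rho/896$, so that $\delta_2\le1$, and set
$$D_0=\max\{4A(1/6)/\delta,\ 2A(\delta_2/6)\},\qquad M=6D,\qquad C'=3,\qquad C''=\gamma. \tag{4}$$
The exponential remainder in (3) is unnecessary, so any $C'''$ works.

The proof combines two known devices. The first is a lower bound on the posterior denominator by translation and symmetry. It comes from [6, 7] and is used in [1] at the oracle point $\theta_0$. The second is the inequality $\min(1,r)\le r^\alpha$ for $0<\alpha\le1$, familiar from Gallager's coding bound [8]. Fractional powers have been used in this way for posterior masses of the cells of a cover [9, 10] and for posterior model probabilities [3, Lemma 1].

The new step is to apply the first device also at the point where the posterior density is being evaluated. This bounds the density by a constant, so the second device applies to the *density itself* and no discretization is needed. The ordinary posterior can then be handled by exchanging expectation and integration, as is customary for tempered posteriors [11, 12].

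## 2. Proof of Theorem 1

Let $V_Z$ be the range of $X_Z$. The parameter space consists of the points $x=(\tau,Z,\theta)$ with $Z\in\bar{\mathcal Z}_\tau$ and $\theta\in V_Z$. Put $x_0=(\tau^*,Z^*,\theta_0)$.

Let $\mu$ be the measure on this space that equals $\pi^{-\ell_\tau/2}$ times Lebesgue measure on each $V_Z$. With this normalization, for $s>0$ and $y\in\mathbb R^N$,
$$\int_{V_Z}e^{-s\|\theta-y\|^2}\,d\mu(\theta)\le s^{-\ell_\tau/2},\quad\text{with equality if }y\in V_Z. \tag{5}$$

Lebesgue measure on $V_Z$ is $\sqrt{\det(X_Z^TX_Z)}\,dQ$, and the Gamma factors in the prior cancel. Hence the posterior has $\mu$-density $p=e^{-H}/S$, where $S=\int e^{-H}d\mu$ and
$$H(x)=\tfrac12\|Y-\theta\|^2+\lambda\|\theta\|+w_\tau,\qquad w_\tau=D\epsilon_\tau+\log|\bar{\mathcal Z}_\tau|-\ell_\tau\log\lambda .$$
By (A1),
$$|w_\tau-D\epsilon_\tau|\le c\,\epsilon_\tau. \tag{6}$$

### Step 1. Bound the density pointwise

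Fix $x=(\tau,Z,\theta)$, and write $x\pm u=(\tau,Z,\theta\pm u)$ for $u\in V_Z$. The parallelogram law and the triangle inequality give
$$\frac{H(x+u)+H(x-u)}2\le H(x)+\frac{\|u\|^2}2+\lambda\|u\|\le H(x)+\|u\|^2+\frac{\lambda^2}2 .$$
The measure $\mu$ on $V_Z$ is invariant under translation and reflection. By the arithmetic–geometric mean inequality and (5) with $s=1$, $y=0$,
$$S\ \ge\int_{V_Z}e^{-H}d\mu=\int_{V_Z}\frac{e^{-H(x+u)}+e^{-H(x-u)}}2\,d\mu(u)\ \ge\ e^{-H(x)-\lambda^2/2}. \tag{7}$$

This holds at every point. Apply it at both $x$ and $x_0$, and use $\min(1,r)\le r^{2a}$:
$$p(x)\le e^{\lambda^2/2}\min\big\{1,\ e^{H(x_0)-H(x)}\big\}\le e^{\lambda^2/2}\,e^{2a(H(x_0)-H(x))}. \tag{8}$$

### Step 2. Average over the noise at a fixed point

For a unit vector $K$, let $\xi=\langle W,K\rangle$. By (A2), $\mathbb P(e^{\rho\xi^2/4}>s)\le s^{-2}$ for $s\ge1$, so $\mathbb Ee^{\rho\xi^2/4}\le2$. Since $r\xi\le\rho\xi^2/4+r^2/\rho$ for all real $r$, it follows that
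$$\mathbb E\,e^{\langle W,v\rangle}\le2e^{\|v\|^2/\rho}\qquad(v\in\mathbb R^N). \tag{9}$$

Now fix $x$ and put $v=\theta-\theta_0$. Expanding the squares and using (6),
$$H(x_0)-H(x)\le\tfrac12(B-L)+\langle W,v\rangle+\lambda\|v\|+(D+c)\epsilon_0-(D-c)\epsilon_\tau .$$
We have $2a\lambda\|v\|\le\lambda^2/2+2a^2\|v\|^2$ and $\|v\|^2\le2(L+B)$. Together with (9) and the definition of $a$, these give
$$\mathbb E\,e^{2a\langle W,v\rangle+2a\lambda\|v\|}\le2e^{\lambda^2/2+a^2(2+4/\rho)\|v\|^2}\le2e^{\lambda^2/2+a\eta(L+B)} .$$

Taking expectations in (8) therefore yields
$$\mathbb E\,p(x)\le2e^{\lambda^2}\exp\Big\{a\big[(1+\eta)B-(1-\eta)L+2(D+c)\epsilon_0-2(D-c)\epsilon_\tau\big]\Big\}.$$
The function $T=T(x)$ does not depend on $Y$. Since $2a(A-c)=\kappa$, the last bound says exactly that
$$e^{aT(x)}\,\mathbb E\,p(x)\le2e^{\lambda^2-\kappa\epsilon_0}\;e^{-\kappa\epsilon_\tau-a\eta L}. \tag{10}$$

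### Step 3. Integrate

By (5), (A1) and the definition of $\kappa$,
$$\sum_{Z\in\bar{\mathcal Z}_\tau}\int_{V_Z}e^{-a\eta L}\,d\mu\le|\bar{\mathcal Z}_\tau|\,(a\eta)^{-\ell_\tau/2}\le e^{(\kappa-2)\epsilon_\tau}.$$
Also $\lambda^2-\kappa\epsilon_0\le-3$, because $\epsilon_0\ge1$. Tonelli's theorem, (10) and (A3) now give
$$\mathbf E\,e^{aT}=\int e^{aT}\,\mathbb Ep\;d\mu\le2e^{-3}\sum_\tau e^{-2\epsilon_\tau}\le2e^{-3}\sum_{t\ge1}te^{-2(t-1)}=\frac{2e^{-3}}{(1-e^{-2})^2}<1 .\qquad\blacksquare$$

## 3. Proof of Corollary 2

By Theorem 1 and Markov's inequality, $\mathbf P(T\ge s)\le e^{-as}$ for every $s$.

**(i)** Take $\eta=1/6$. The hypothesis gives $(D-A)\delta_1\ge3A$. On the event in (i), dropping the nonnegative term $(1-2\eta)L$ from $T$ gives
$$T\ge\big[2(D-A)\delta_1-1-\eta\big]B+\big[2(D-A)\delta_1-4A\big]\epsilon_0\ge2A(B+\epsilon_0).$$
Since $2aA\ge3$, the claim follows.

**(ii)** Take $\eta=\delta_2/6$ and put $R=L-(1+6\eta)B-6D\epsilon_0$. From $\eta\le1/6$ and $D\ge2A\ge 2$ we get
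$$(1-2\eta)(1+6\eta)-(1+\eta)\ge\eta,\qquad 6D(1-2\eta)-2(D+A)\ge D\ge\eta .$$
Dropping the nonnegative term $2(D-A)\epsilon_\tau$ from $T$ therefore gives
$$T\ge(1-2\eta)R+\eta(B+\epsilon_0). \tag{11}$$
So $R>t$ implies $T\ge\eta(\epsilon_0+B+t)$. The claim follows because $a\eta=\gamma$.

**(iii)** By (11), $a(1-2\eta)R\le aT\le e^{aT}-1$. Since $R$ is bounded below, it is integrable and $\mathbf ER\le0$. This is the second inequality of (iii). The first is Jensen's inequality. $\blacksquare$

This completes the proof of Theorem GVZ.

## 4. By-products

Nothing in this section is needed for the proof above.

### The penalty threshold has optimal order

Fix $\lambda$ and $\rho$. Then $A(\eta)=O(\eta^{-1}\log(1/\eta))$ and $\delta_2\asymp\sqrt\delta$, so (4) gives $D_0=O(1/\delta)$. The proof in [1] requires $D$ of order at least $\delta^{-2}$. In its notation, it needs $D>4C_1'/\delta$, where $C_1'\ge2/C_2$ and $C_2=7\delta/\rho$.

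**Proposition 3.** *Let $0<\delta<1$ and $D<1/(2\delta)$. There is no $C'>0$ for which (1), with $\delta_1=\delta$, holds in all instances satisfying (A1)–(A3).*

*Proof.* Take $N=2$ and $\mathcal T=\{1,2\}$. Give each $\tau$ a single structure, whose matrix is the coordinate vector $e_\tau$. For $b>0$, set
$$\epsilon_1=1,\qquad \epsilon_2=3+\delta b^2,\qquad \theta^*=be_2,\qquad W=0,\qquad \tau^*=1,\qquad Q^*=0.$$
Then (A1)–(A3) hold, $B=b^2$, and the event in (1) is $\{\tau=2\}$.

By direct integration, the first model contributes at most $\sqrt2\,e^{-b^2/2-w_1}$ to $S$. Applying (7) at the point $\theta^*$ of the second model gives $S\ge e^{-\lambda b-w_2-\lambda^2/2}$. Hence
$$\Pi(\tau=1\mid Y)\le\sqrt2\,\exp\big\{\lambda^2/2+\lambda b+2D-(\tfrac12-D\delta)b^2\big\}.$$
As $b\to\infty$, the left side of (1) tends to $1$ and the right side tends to $0$. $\blacksquare$

### Other priors

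The proof uses the function $\lambda\|\theta\|$ only through the fact that it is $\lambda$-Lipschitz. It uses the weights $w_\tau$ only through (6). So Theorem 1 and Corollary 2 hold, with the same constants, for every prior whose $\mu$-density is proportional to $e^{-\varphi(\theta)-w_\tau}$, where $\varphi:\mathbb R^N\to\mathbb R$ is $\lambda$-Lipschitz and $w_\tau$ satisfies (6).

For example, $\varphi(\theta)=\lambda(1+\|\theta\|)^\beta$ with $0<\beta<1$ gives elliptical priors with heavier tails than Laplace. Such an extension was anticipated in [1, Section 5.3].

### Empirical Bayes

Let $S_\tau$ be the contribution of the index $\tau$ to $S$, and let $\hat\tau$ maximize $S_\tau$, with ties broken in a fixed order. The posterior conditioned on $\tau=\hat\tau$ is an empirical Bayes posterior of the kind studied in [5]. Its density is at most $e^{-H}/\max_\tau S_\tau$.

The lower bound (7) uses only one subspace, so it also holds with $\max_\tau S_\tau$ in place of $S$. This density therefore satisfies (8), which is all that Steps 2 and 3 use. Theorem 1 and Corollary 2 thus hold unchanged for this posterior, including under misspecification and sub-Gaussian noise.
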